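\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{tikz}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lemma}[theo]{\bf Lemma}
\newtheorem{coro}[theo]{\bf Corollary}

\begin{document}

\title{Periodic tracks and the Loehr-Warrington $10^n$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lattice path; zero-sum word; bijection}
\subjclass{Primary: 05A15; Secondary: 05A19}

\begin{abstract}
  Loehr and Warrington conjectured, and Sj\"ostrand proved, that for coprime
  $a$ and $b$ exactly $\binom{a+b}{a}^n$ zero-sum words of length $(a+b)n$
  over $\{+a,-b\}$ have no zero-sum consecutive subword that begins with
  $+a$ and has $-b$ as the next letter.

  We give a short, self-contained proof. Deleting the first zero-sum block
  of $a+b$ letters is a $\binom{a+b}{a}$-to-one map, and its fibres are
  found by raising a periodic path until it touches a given one.
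\end{abstract}

\maketitle

\section{Introduction}
\noindent
Fix positive integers $a$ and $b$, and consider words whose letters are $+a$
and $-b$. A block of consecutive letters is an {\em illegal subword} if its
sum is zero, its first letter is $+a$, and the letter just after it is $-b$.
For instance, with $a=3$ and $b=2$:
$$-2\ \underbrace{{+3}\ {-2}\ {+3}\ {-2}\ {-2}}_{\text{illegal}}\ {-2}\ {+3}.$$
Our subject is the following result.

\begin{theo}\label{th:main}
  Let $a$ and $b$ be coprime and let $n\ge0$. Exactly $\binom{a+b}{a}^n$
  words of length $(a+b)n$ over $\{+a,-b\}$ have sum zero and contain no
  illegal subword.
\end{theo}

Example: Take $a=2$ and $b=1$, and write only the signs. The nine words for
$n=2$ appear below, with the first zero-sum block of three letters in
brackets. Deleting that block sends each row to one of the three words for
$n=1$.
$$
\begin{array}{ccccc}
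  {[{+}{-}{-}]{+}{-}{-}} & {[{-}{+}{-}]{+}{-}{-}} & {[{-}{-}{+}]{+}{-}{-}}
  & \longmapsto & {+}{-}{-}\\[2pt]
  {{-}[{-}{-}{+}]{+}{-}} & {[{-}{+}{-}]{-}{+}{-}} & {[{-}{-}{+}]{-}{+}{-}}
  & \longmapsto & {-}{+}{-}\\[2pt]
  {{-}[{-}{-}{+}]{-}{+}} & {{-}{-}[{-}{-}{+}]{+}} & {[{-}{-}{+}]{-}{-}{+}}
  & \longmapsto & {-}{-}{+}
\end{array}
$$
We shall see that this deletion is always $\binom{a+b}{a}$-to-one.

Theorem~\ref{th:main} began as a conjecture of Nick Loehr and Greg
Warrington. Shalosh Ekhad, Vince Vatter and Doron Zeilberger~\cite{evz}
settled the case $a=3$, $b=2$ by computer, and Loehr, Bruce Sagan and
Warrington~\cite{lsw} settled $b=2$ by hand. The general case is due to Jonas
Sj\"ostrand~\cite{sjostrand}, whose proof, also presented by
Zeilberger~\cite{zeilberger}, is the simplest earlier one we know. It draws a
word as a cycle on a cylinder, records how often each edge is used, and cuts
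the resulting weight function into $n$ laps. This takes four maps, together
with arguments about crossing paths to show that the whole cycle can be
rebuilt from its weights.

The proof below uses one insertion and the deletion that undoes it. It needs
no cylinder graph, no weight functions and no reconstruction of a cycle from
its edges. Several of its ingredients come from the papers above. Our tracks
are Sj\"ostrand's lap cycles unrolled, sliding them into contact is his idea
of packing, and the block we delete is his lowest lap. A recursion from $n$
to $n-1$ is the plan of~\cite{lsw}, and the sign argument in
Lemma~\ref{lm:valley} is a form of the Switching Lemma proved there. That
zero-sum blocks may be deleted without harm is noted in~\cite{evz}, and
erasing the first loop of a walk is a familiar operation~\cite{lawler}. What
we add is that the lowest lap occurs in the word as a consecutive block, at
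the first point of contact, so that it can be removed and put back directly.

Section~\ref{sec:construction} turns words into walks and proves the one
lemma we need. Section~\ref{sec:bijection} gives the bijection, and
Section~\ref{sec:common} drops the assumption that $a$ and $b$ are coprime.

\section{The periodic construction}\label{sec:construction}
In this section and the next, $a$ and $b$ need not be coprime. Put $N=a+b$.

A {\em walk} is the sequence $h_0=0,h_1,\ldots,h_m$ of partial sums of a
word. We call $h_t$ the {\em level} at time $t$, and $h_{t+1}-h_t$ the
{\em step} at time $t$. Since $-b\equiv a\pmod N$, every walk satisfies
\begin{equation}\label{eq:mod}
  h_t\equiv at\pmod N.
\end{equation}
A {\em conflict} is a pair of times $s<t$ with $s\equiv t\pmod N$ and
$h_s=h_t$, such that the walk steps up at time $s$ and down at time $t$. So
conflicts are the same thing as illegal subwords of length divisible by $N$.
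Let $W_n$ be the set of walks with $nN$ steps that end at level $0$ and have
no conflict. We will show that
\begin{equation}\label{eq:count}
  |W_n|=\binom Na^n.
\end{equation}
If $a$ and $b$ are coprime, then~\eqref{eq:mod} shows that $h_s=h_t$ forces
$s\equiv t\pmod N$. In that case every illegal subword gives a conflict,
and~\eqref{eq:count} is Theorem~\ref{th:main}.

A {\em track} is a sequence $c_0,c_1,c_2,\ldots$ with steps $+a$ and $-b$
such that $c_{t+N}=c_t$ and $c_t\equiv at\pmod N$ for all $t$. To specify a
track, choose one of the $\binom Na$ zero-sum words of length $N$ for its
first $N$ steps, and any multiple of $N$ for $c_0$. A track $c$
{\em supports} a walk $h_0,\ldots,h_m$ if
$$\min_{0\le t\le m}(h_t-c_t)=0.$$
The differences $h_t-c_t$ are multiples of $N$, so for each choice of the
steps exactly one value of $c_0$ makes this minimum zero. Hence:
\begin{equation}\label{eq:support}
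  \text{\em Every walk is supported by exactly $\tbinom Na$ tracks.}
\end{equation}

The lemma locates the block to be deleted.

\begin{lemma}\label{lm:valley}
  Let $g\in W_n$ with $n\ge1$, and put $d_t=g_{t+N}-g_t$ for
  $0\le t\le(n-1)N$. There is a time $\tau$ such that
  $$d_t<0\ \text{ for } t<\tau,\qquad d_\tau=0,\qquad
    d_t\ge0\ \text{ for } t>\tau.$$
\end{lemma}
\begin{proof}
  Each $d_t$ is a multiple of $N$, and $d_{t+1}-d_t$, being the step at time
  $t+N$ minus the step at time $t$, is $0$ or $\pm N$. Thus $d$ can pass from
  nonnegative to negative only if $d_t=0$ and $d_{t+1}=-N$. This would make
  $(t,t+N)$ a conflict, so once $d$ is nonnegative it stays so.

  Since $d_0+d_N+\cdots+d_{(n-1)N}=g_{nN}-g_0=0$, there is a first time $\tau$
  with $d_\tau\ge0$. If $\tau>0$, then $d_\tau\le d_{\tau-1}+N\le0$. If
  $\tau=0$, all terms of the sum are nonnegative, and so they vanish. In both
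  cases $d_\tau=0$.
\end{proof}

\section{The bijection}\label{sec:bijection}
Let the track $c$ support the walk $h$, and let $\tau$ be the first time at
which $h_\tau=c_\tau$. Follow $h$ until that time, follow $c$ for one period,
and then resume $h$. The result is the walk $g=I(h,c)$ given by
$$
g_t=\begin{cases}
  h_t     & \text{if } t\le\tau,\\
  c_t     & \text{if } \tau\le t\le\tau+N,\\
  h_{t-N} & \text{if } t\ge\tau+N.
\end{cases}
$$
See Figure~\ref{fig:insert}. As $|W_0|=1$, the next theorem
and~\eqref{eq:support} give~\eqref{eq:count} by induction, and with it
Theorem~\ref{th:main}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=5.5mm,y=3.8mm]
  \draw[dotted] (0,0)--(5,0);
  \draw[dashed] (0,-5)--(1,-2)--(2,-4)--(3,-6)--(4,-3)--(5,-5);
  \draw[thick] (0,0)--(1,-2)--(2,1)--(3,-1)--(4,-3)--(5,0);
  \fill (1,-2) circle[radius=2.2pt];
  \node[left] at (0,0) {$h$};
  \node[left] at (0,-5) {$c$};
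  \node at (6.8,-2.5) {$\longmapsto$};
  \begin{scope}[shift={(9,0)}]
    \draw[dotted] (0,0)--(10,0);
    \draw[dashed] (0,-5)--(1,-2) (6,-2)--(7,-4)--(8,-6)--(9,-3)--(10,-5);
    \draw[thick] (0,0)--(1,-2) (6,-2)--(7,1)--(8,-1)--(9,-3)--(10,0);
    \draw[line width=2pt] (1,-2)--(2,-4)--(3,-6)--(4,-3)--(5,-5)--(6,-2);
    \fill (1,-2) circle[radius=2.2pt];
    \fill (6,-2) circle[radius=2.2pt];
    \node[left] at (0,0) {$g$};
  \end{scope}
\end{tikzpicture}
\end{center}
\caption{Insertion for $a=3$, $b=2$. The dashed track first touches the walk
$h=(0,-2,1,-1,-3,0)$ at $\tau=1$. The five new steps of $g$ are drawn
bold.\label{fig:insert}}
\end{figure}

\begin{theo}\label{th:bijection}
  For $n\ge1$, the map $I$ is a bijection from the set of pairs $(h,c)$,
  where $h\in W_{n-1}$ and $c$ is a track supporting $h$, onto $W_n$.
\end{theo}
\begin{proof}
  {\em The walk $g=I(h,c)$ lies in $W_n$.}
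  It has $nN$ steps and ends at $0$. Suppose that $s<t$ is a conflict of $g$.
  The steps at these times are not both old, since $h$ has no conflict, and
  not both new, since $t-s\ge N$. If only the later one is new, then $s<\tau$
  and $h_s=g_t=c_t=c_s$, against the choice of $\tau$. If only the earlier
  one is new, then $h_{t-N}=g_s=c_s=c_{t-N}$, and at time $t-N$ the walk $h$
  steps down while $c$ steps up. This takes $h$ below $c$, which is
  impossible.

  \medskip
  {\em The map is injective.}
  For $g=I(h,c)$ we have $d_\tau=0$ and, if $\tau>0$, also
  $d_{\tau-1}=c_{\tau-1}-h_{\tau-1}<0$. So $\tau$ is the time given by
  Lemma~\ref{lm:valley}, which depends only on $g$. The $N$ steps starting at
  that time determine $c$, and deleting them gives $h$.

  \medskip
  {\em The map is surjective.}
  Given $g\in W_n$, take $\tau$ from Lemma~\ref{lm:valley}. Since
  $g_{\tau+N}=g_\tau$, there is a track $c$ that agrees with $g$ at the times
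  $\tau,\ldots,\tau+N$. Delete these $N$ steps from $g$ to get $h$. A
  conflict of $h$ would give one of $g$, so $h\in W_{n-1}$.

  Now read $g$ along one residue class of times modulo $N$. By the lemma it
  decreases strictly until the time in $[\tau,\tau+N)$, where it equals $c$,
  and increases weakly from there. Since $c$ is constant on the class, we get
  $g_t\ge c_t$ for all $t$, with strict inequality for $t<\tau$. Therefore
  $$h_t=g_t>c_t\ \ (t<\tau),\qquad h_\tau=c_\tau,\qquad
    h_t=g_{t+N}\ge c_t\ \ (t>\tau).$$
  Thus $c$ supports $h$ and first touches it at time $\tau$, and $g=I(h,c)$.
\end{proof}

\section{What if $a$ and $b$ are not coprime?}\label{sec:common}
Sj\"ostrand~\cite{sjostrand} gave two extensions of Theorem~\ref{th:main} to
arbitrary $a$ and $b$. Both follow at once from what we have proved.

\begin{coro}
  Let $k=\gcd(a,b)$. Among the zero-sum words of length $(a+b)n$ over
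  $\{+a,-b\}$, exactly
  $$\binom{(a+b)/k}{a/k}^{kn}$$
  contain no illegal subword.
\end{coro}
\begin{proof}
  Divide every letter by $k$, and apply Theorem~\ref{th:main} with $a/k$,
  $b/k$ and $kn$ in place of $a$, $b$ and $n$.
\end{proof}

The second extension keeps the formula and relaxes the condition.

\begin{theo}
  For all positive integers $a$ and $b$, exactly $\binom{a+b}{a}^n$ zero-sum
  words of length $(a+b)n$ over $\{+a,-b\}$ contain no illegal subword of
  length divisible by $a+b$.
\end{theo}
\begin{proof}
  The walks of these words form the set $W_n$, and~\eqref{eq:count} was
  proved with no assumption on $\gcd(a,b)$.
\end{proof}

\end{document}
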